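\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\mc}{\mathscr M}
\DeclareMathOperator{\End}{End}

\title[Differential operators and gluing of retracts]
{Differential operators, gluing of retracts, and toric face rings: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the description, due to Berkesch, Chan, Klein,
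Matusevich, Page, and Vassilev, of the differential operators on an algebra
realized by retracts. The proof works over any field and constructs no inverse
map. It also shows that their criterion for a tuple of operators to come from
the algebra is valid exactly when it is valid in order zero. This is so for
all toric face rings, but not for three concurrent lines in a plane.

In characteristic $0$, we deduce the description of differential operators on
toric face rings, compute the operators induced on reduced monomial quotients
of normal affine semigroup rings, and give a short proof of the Gorenstein
criterion of the same authors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip .4em

\section*{Introduction}

The ring $D(R)$ of differential operators on a singular algebra $R$ is easy to
define and usually hard to determine. Explicit answers are available for
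curves \cite{SS88,Muh88}, for affine semigroup rings \cite{Mus87,Jon94,ST01},
and for Stanley--Reisner rings \cite{Tri97,Eri98,Tra99}. The last two classes
are both contained in Stanley's class of toric face rings \cite{Sta87}, whose
differential operators were described by Berkesch, Chan, Klein, Matusevich,
Page, and Vassilev \cite{BCK}. The purpose of this article is to give a simpler
proof of their main result.

That result concerns a reduced algebra $R$ whose irreducible components have
coordinate rings $S_\ell$ that are retracts of $R$. It makes three assertions
\cite[Theorems~2.6 and~2.8]{BCK}.
\begin{enumerate}[(I)]
\item A linear map $R\to R$ is a differential operator of order at most $i$ if
and only if it preserves the minimal primes and induces such an operator on
each $S_\ell$.
\item The resulting map $D(R)\to\bigoplus_\ell D(S_\ell)$ is an injective ring
homomorphism.
\item Its image is cut out by two compatibility conditions on the
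intersections of the $S_\ell$.
\end{enumerate}
The proof in \cite{BCK} uses three inductions on the order, followed by an
inverse map defined by inclusion--exclusion over all sets of components. We
instead embed the ring of \emph{all} linear maps preserving the minimal primes
into $\bigoplus_\ell\End_\kk(S_\ell)$. Order is defined by the vanishing of
commutators, so the embedding detects it. This gives (I) and (II). The two
conditions in (III) are then a single equation between linear maps, restricted
to three subspaces that span $R$.

We prove (I) and (II), together with a description of the image, for every
algebra realized by retracts. Assertion (III) is false in that generality
(Example~\ref{ex:lines}). It requires that compatible tuples of
\emph{elements} of the $S_\ell$ come from $R$, and we prove that this
requirement is both necessary and sufficient (Theorem~\ref{thm:second}). It is
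met whenever the retractions commute, and hence in all the applications made
in \cite{BCK}.

Several ingredients are familiar. The stability of minimal primes under
differential operators is well known; see \cite{Tra99} for its role in the
monomial case. Our proof of it uses an annihilating element, as does
\cite[Lemma~2.4]{BCK}. Viewing $D(R)$ as the stabilizer of $R$ among the
operators on a larger ring is a standard device \cite{SS88,Muh88}. The gluing
of elements in Lemma~\ref{lem:commute} is a case of the Chinese remainder
theorem for distributive lattices of ideals; see
\cite[Examples~3.2 and~3.3]{BBR07}. We include proofs of all of these, and the
proof of the main result quotes nothing.

\subsection*{Outline}
Section~\ref{sec:retracts} contains definitions and examples, and
Section~\ref{sec:main} proves the main result. The remaining sections treat the
other results of \cite{BCK}. Section~\ref{sec:apps} covers toric face rings.
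Section~\ref{sec:quot} covers quotients of normal semigroup rings, where the
formula of \cite{BCK} needs a correction. Section~\ref{sec:gor} proves the
Gorenstein criterion.

All algebras are commutative algebras over a field $\kk$, which need not be
algebraically closed. From Section~\ref{sec:apps} on, $\kk$ has characteristic
zero. References to \cite{BCK} are to the arXiv version.

\section{Algebra retracts and their intersections}
\label{sec:retracts}

We regard retracts as subalgebras, so that \cite[Definition~1.1]{BCK} takes
the following form.

\begin{defn}
A $\kk$-algebra $R$ is \emph{realized by the retracts}
$\{S_\ell\mid\ell\in\Lambda\}$ if $\Lambda$ is finite, $R=S_\ell\oplus P_\ell$
for subalgebras $S_\ell$ and prime ideals $P_\ell$, and
$\bigcap_\ell P_\ell=0$ is an irredundant intersection. We write
$\iota_\ell\colon S_\ell\to R$ for the inclusion, $\pi_\ell\colon R\to S_\ell$
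for the projection, and
\[
\phi=(\pi_\ell)_\ell\colon R\hookrightarrow\bigoplus_{\ell\in\Lambda}S_\ell .
\]
\end{defn}

For nonempty $\lambda\subseteq\Lambda$, put
$S_\lambda=\bigcap_{\ell\in\lambda}S_\ell$ and
$P_\lambda=\sum_{\ell\in\lambda}P_\ell$. The statement of (III) presupposes
that $S_\lambda$ is naturally a quotient of $R$. We take this to mean that
$S_\lambda$ maps isomorphically onto $R/P_\lambda$, the coordinate ring of the
intersection of the corresponding components.

\begin{defn}
The retracts have \emph{natural intersections} if $R=S_\lambda\oplus P_\lambda$
for every nonempty $\lambda$. In that case, let $\pi_\lambda\colon R\to
S_\lambda$ be the projection. For $\lambda\subseteq\mu$ we have
$P_\lambda\subseteq P_\mu$, and so $\pi_\mu\pi_\lambda=\pi_\mu$. Hence the ring
\[
\widetilde R=\Big\{(s_\ell)\in\bigoplus_\ell S_\ell\ \Big|\
\pi_{\{j,k\}}(s_j)=\pi_{\{j,k\}}(s_k)\text{ for all }j,k\in\Lambda\Big\}
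\]
contains $\phi(R)$. We say that the retracts \emph{glue} if
$\phi(R)=\widetilde R$.
\end{defn}

\begin{lem}
\label{lem:commute}
If the $\pi_\ell$ commute as endomorphisms of $R$, then the retracts have
natural intersections and glue.
\end{lem}

\begin{proof}
Finitely many commuting projections are simultaneously diagonalizable. So $R$
has a basis $B$ with subsets $B_\ell$ such that $B_\ell$ spans $S_\ell$ and
$B\setminus B_\ell$ spans $P_\ell$. Then $\bigcap_{\ell\in\lambda}B_\ell$
spans $S_\lambda$, and its complement spans $P_\lambda$. If
$(s_\ell)\in\widetilde R$, then the coefficient of $b\in B$ in $s_\ell$ is the
same for all $\ell$ with $b\in B_\ell$. These coefficients define an element
$f\in R$ with $\phi(f)=(s_\ell)$.
\end{proof}

\begin{example}
\label{ex:tfr}
Let $\Sigma$ be a finite fan of pointed rational cones in $\RR^d$. A
\emph{monoidal complex} $\mc$ on $\Sigma$ assigns to each cone $\sigma$ a
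finitely generated monoid $M_\sigma\subseteq\ZZ^d$ with
$\RR_{\geq0}M_\sigma=\sigma$, in such a way that $M_\tau=\tau\cap M_\sigma$ for
each face $\tau$ of $\sigma$. The \emph{toric face ring} $\kk[\mc]$ has basis
$\{t^a\mid a\in\bigcup_\sigma M_\sigma\}$. The product $t^at^b$ is $t^{a+b}$ if
some cone contains both $a$ and $b$, and is $0$ otherwise.

For a maximal cone $\sigma$, let $S_\sigma=\kk[M_\sigma]$, and let $P_\sigma$
be the span of the remaining monomials. These retracts realize $\kk[\mc]$. They
are irredundant because a monomial from the relative interior of $\sigma$ lies
in $P_\tau$ for every other maximal cone $\tau$. The projections are diagonal
in the monomial basis, so Lemma~\ref{lem:commute} applies. Special cases are
Stanley--Reisner rings and quotients of pointed affine semigroup rings by
radical monomial ideals.
\end{example}

\section{Differential operators in terms of retracts}
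\label{sec:main}

Identify each element of an algebra $A$ with multiplication by that element. A
map $\delta\in\End_\kk(A)$ belongs to $D^i(A)$, the space of differential
operators of order at most $i$, if
\[
[\cdots[[\delta,r_0],r_1],\dots,r_i]=0
\quad\text{for all }r_0,\dots,r_i\in A.
\]
Set $D(A)=\bigcup_iD^i(A)$.

In this section $R$ is realized by the retracts $\{S_\ell\mid\ell\in\Lambda\}$.
For $\delta\in\End_\kk(R)$, put $\delta_\ell=\pi_\ell\delta\iota_\ell$. Consider
the ring
\[
E=\{\delta\in\End_\kk(R)\mid\delta(P_\ell)\subseteq P_\ell
\text{ for all }\ell\}\ \supseteq\ R.
\]
For $\delta\in E$, the map $\delta_\ell$ is the one that $\delta$ induces on
$R/P_\ell=S_\ell$; that is, $\pi_\ell\delta=\delta_\ell\pi_\ell$. Therefore
\[
\Phi\colon E\to\bigoplus_{\ell\in\Lambda}\End_\kk(S_\ell),\qquad
\delta\mapsto(\delta_\ell)_\ell,
\]
is a ring homomorphism. Letting tuples act componentwise on
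$\bigoplus_\ell S_\ell$, we have
\begin{equation}
\label{eq:intertwine}
\phi\circ\delta=\Phi(\delta)\circ\phi .
\end{equation}
Since $\phi$ is injective, so is $\Phi$.

\begin{thm}[{\cite[Theorem~2.6]{BCK}}]
\label{thm:first}
A $\kk$-linear map $\delta\colon R\to R$ lies in $D^i(R)$ if and only if
$\delta(P_\ell)\subseteq P_\ell$ and $\delta_\ell\in D^i(S_\ell)$ for all
$\ell\in\Lambda$.
\end{thm}

\begin{proof}
Fix $\ell$ and choose $0\neq g\in\bigcap_{k\neq\ell}P_k$. Then $gP_\ell=0$ and
$g\notin P_\ell$. For $f\in P_\ell$, every linear map $\eta$ satisfies
$[\eta,g](f)=-g\,\eta(f)$. Taking $i+1$ commutators of $\delta\in D^i(R)$ with
$g$ thus gives $g^{i+1}\delta(f)=0$, so $\delta(f)$ lies in the prime $P_\ell$.
Hence $D^i(R)\subseteq E$.

For any $\delta\in E$, the $\ell$th component of
$\Phi([\cdots[\delta,r_0],\dots,r_i])$ is
$[\cdots[\delta_\ell,\pi_\ell(r_0)],\dots,\pi_\ell(r_i)]$. As $\Phi$ is
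injective and each $\pi_\ell$ is surjective, $\delta\in D^i(R)$ if and only if
$\delta_\ell\in D^i(S_\ell)$ for all $\ell$.
\end{proof}

We turn to the second description of $D(R)$.

\begin{thm}[{cf.\ \cite[Theorem~2.8]{BCK}}]
\label{thm:second}
The map $\Phi\colon D(R)\to\bigoplus_\ell D(S_\ell)$ is an injective ring
homomorphism. Its image consists of the tuples $\rho=(\rho_\ell)$ with
$\rho(\phi(R))\subseteq\phi(R)$.

Suppose that the retracts have natural intersections, and consider the
conditions
\begin{enumerate}[\rm(a)]
\item $\pi_\lambda\rho_j(f)=\pi_\lambda\rho_k(f)$ whenever
$j,k\in\lambda\subseteq\Lambda$ and $f\in S_\lambda$;
\item $\pi_{\{j,k\}}\rho_j\pi_j(f)=0$ whenever $j,k\in\Lambda$ and $f\in R$
satisfies $\pi_k(f)=0$.
\end{enumerate}
If the retracts glue, then $\rho\in\bigoplus_\ell D(S_\ell)$ is in the image of
$\Phi$ if and only if it satisfies {\rm(a)} and~{\rm(b)}. If they do not glue,
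then some tuple of order zero satisfies {\rm(a)} and {\rm(b)} but is not in the
image.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:first}, the embedding $\Phi$ carries $D(R)$ into
$\bigoplus_\ell D(S_\ell)$. By \eqref{eq:intertwine}, every tuple in the image
preserves $\phi(R)$. Conversely, if $\rho\in\bigoplus_\ell D(S_\ell)$ preserves
$\phi(R)$, then its restriction $\delta$ to $\phi(R)\cong R$ satisfies
$\pi_\ell\delta=\rho_\ell\pi_\ell$. So $\delta\in E$ and
$\delta_\ell=\rho_\ell$, and $\delta\in D(R)$ by Theorem~\ref{thm:first}.

For the second part, we claim that (a) and (b) together are equivalent to
$\rho(\phi(R))\subseteq\widetilde R$. This inclusion says that for each pair
$\lambda=\{j,k\}$,
\[
\pi_\lambda\rho_j\pi_j=\pi_\lambda\rho_k\pi_k
\quad\text{on}\quad R=S_\lambda+P_k+P_j .
\]
On $S_\lambda$, this equation is (a) for the pair $\lambda$. On $P_k$ it is
(b), and on $P_j$ it is (b) with $j$ and $k$ exchanged. Condition (a) for a
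larger set $\mu\supseteq\lambda$ follows by restricting to $S_\mu$ and applying
$\pi_\mu$. This proves the claim, and with it the case $\phi(R)=\widetilde R$.

If instead there is an element $s\in\widetilde R\setminus\phi(R)$, then
multiplication by $s$ maps $\phi(R)$ into the ring $\widetilde R$, but sends
$1$ outside $\phi(R)$.
\end{proof}

The proof shows that (a) need only be checked for pairs. When the $\pi_\ell$
commute, we have $\pi_j(P_k)=S_j\cap P_k$, so (b) need only be checked for
$f\in S_j$. Thus, by Lemma~\ref{lem:commute}, \cite[Theorem~2.8]{BCK} holds
exactly as stated for commuting retractions, whether the element $f$ in its
condition (b) is taken from $R$ or from $S_j$.

The next example shows that gluing is not automatic.

\begin{example}
\label{ex:lines}
Let $R=\kk[x,y]/\langle xy(x-y)\rangle$. It is realized by the graded retracts
\[
S_1=\kk[x],\quad S_2=\kk[x-y],\quad S_3=\kk[y],
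\]
with $P_1=\langle y\rangle$, $P_2=\langle x\rangle$, and
$P_3=\langle x-y\rangle$. For $n>0$, the elements $x^n$, $(x-y)^n$, $y^n$ each
lie in exactly one of these primes, a different one in each case, so no two are
proportional. Hence $S_\lambda=\kk$ and $P_\lambda=\langle x,y\rangle$ for
$|\lambda|\geq2$. The intersections are therefore natural, and $\pi_\lambda$
takes the constant term.

Multiplication by $(x,0,0)\in\widetilde R$ satisfies (a) and (b). If it were
$\Phi(\delta)$, then $\delta(1)$ would lie in
$P_2\cap P_3=\langle x(x-y)\rangle$ and would project to $x\in S_1$. But
$\pi_1(P_2\cap P_3)=x^2S_1$. So the description of the image in
\cite[Theorem~2.8]{BCK} fails for $R$.
\end{example}

\section{Applications}
\label{sec:apps}

From now on, $\kk$ has characteristic zero. For $b\in\ZZ^d$ and a polynomial
function $q$, write $t^bq(\theta)$ for the linear map $t^a\mapsto q(a)t^{a+b}$.
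Here $\theta_j$ stands for the Euler operator $t_j\partial_j$.

\subsection{Differential operators of affine semigroup rings}
The following description is due to Saito and Traves \cite{ST01}, building on
\cite{Mus87,Jon94}. We include a proof for completeness.

\begin{lem}
\label{lem:semigroup}
For a submonoid $M\subseteq\ZZ^d$, the space $D^i(\kk[M])$ consists of the
finite sums $\sum_bt^bq_b(\theta)$, where $q_b$ is a polynomial function on $M$
of degree at most $i$ such that $q_b(a)=0$ whenever $a+b\notin M$.
\end{lem}

\begin{proof}
Write a linear map as $\delta(t^a)=\sum_bq_b(a)t^{a+b}$, with functions
$q_b\colon M\to\kk$ that vanish when $a+b\notin M$. For $u\in M$, put
$\Delta_uq(a)=q(a+u)-q(a)$. Then
\[
[\delta,t^u](t^a)=\sum_b\Delta_uq_b(a)\,t^{a+b+u}.
\]
So $\delta$ has order at most $i$ if and only if all $(i+1)$-fold differences
of all $q_b$ vanish.

Polynomials of degree at most $i$ have this property. Conversely, if $q$ has
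it, then $\beta(u_1,\dots,u_i)=\Delta_{u_1}\cdots\Delta_{u_i}q$ is a constant.
It is symmetric in the $u_j$, and additive in each because
$\Delta_{u+v}=\Delta_u+\Delta_v+\Delta_u\Delta_v$, so it extends to a
multilinear form on the lattice $\ZZ M$. The polynomial $\beta(a,\dots,a)/i!$
has the same $i$-fold differences as $q$. Subtracting it and inducting on $i$
shows that $q$ is a polynomial of degree at most $i$.

Finally, such polynomial functions form a finite-dimensional space, so they are
determined by their values on some finite subset of $M$. Each $\delta(t^a)$ has
finitely many terms, so only finitely many $q_b$ are nonzero.
\end{proof}

\subsection{Differential operators of toric face rings}
The next statement contains \cite[Proposition~3.3]{BCK}, together with a
converse.

\begin{prop}
The space $D^i(\kk[\mc])$ is $\ZZ^d$-graded. The map $\Phi$ identifies its part
of degree $b$ with the set of tuples $(t^bq_\sigma(\theta))_\sigma$, indexed by
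the maximal cones, where $q_\sigma$ is a polynomial function on $M_\sigma$ of
degree at most $i$ and, for all maximal cones $\sigma,\tau$ and all
$a\in M_\sigma$,
\begin{enumerate}[\rm(i)]
\item $q_\sigma(a)=0$ if $a+b\notin M_\sigma$;
\item $q_\sigma(a)=0$ if $a+b\in M_\sigma\cap M_\tau$ and $a\notin M_\tau$;
\item $q_\sigma(a)=q_\tau(a)$ if $a+b\in M_\sigma\cap M_\tau$ and
$a\in M_\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:semigroup}, an element of
$\bigoplus_\sigma D^i(\kk[M_\sigma])$ is a finite sum, over $b$, of tuples
satisfying (i). Apply conditions (b) and (a) for the pair $\{\sigma,\tau\}$ to
$f=t^a$, and compare coefficients of $t^{a+b}$. They become (ii) and (iii),
respectively, for each $b$ separately. The retracts glue by
Example~\ref{ex:tfr}, so Theorems~\ref{thm:first} and~\ref{thm:second} give the
result.
\end{proof}

\section{Differential operators induced on quotient rings}
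\label{sec:quot}

In the last two sections, $C\subseteq\RR^d$ is a pointed rational polyhedral
cone of dimension $d$, $M=C\cap\ZZ^d$, and $R=\kk[M]$. The letter $\sigma$ now
denotes a facet of $C$, and $F_\sigma$ is the linear form that vanishes on
$\sigma$, is nonnegative on $C$, and maps $\ZZ^d$ onto $\ZZ$. For a face
$\tau$, put $M_\tau=M\cap\tau$, let $\kk\tau\subseteq\kk^d$ be the span of
$M_\tau$, and let $P_\tau=\langle t^a\mid a\in M\setminus M_\tau\rangle$.

\begin{lem}
\label{lem:dense}
For $v\in\ZZ^d$, the set $M\cap(v+M_\tau)$ is Zariski dense in $v+\kk\tau$ if
$F_\sigma(v)\geq0$ for all $\sigma\supseteq\tau$, and is empty otherwise.
\end{lem}

\begin{proof}
The second case is clear. In the first, choose $w\in M_\tau$ in the relative
interior of $\tau$, so that $F_\sigma(w)>0$ for all $\sigma\not\supseteq\tau$.
Then $v+nw+M_\tau\subseteq M$ for large $n$, and the monoid $M_\tau$ is dense
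in its span.
\end{proof}

The set $\{a\in M\mid a+m\notin M\}$ is the union of the sets
$\{a\in M\mid F_\sigma(a)=j\}$ with $0\leq j<-F_\sigma(m)$. By
Lemma~\ref{lem:dense}, each of these is dense in its hyperplane. So
Lemma~\ref{lem:semigroup} yields the formula of \cite[Theorem~3.2.2]{ST01}:
\begin{equation}
\label{eq:G}
D(R)_m=t^mG_m(\theta)\,\kk[\theta],\qquad
G_m=\prod_\sigma\ \prod_{0\leq j<-F_\sigma(m)}(F_\sigma-j).
\end{equation}

Let $J=\bigcap_{\tau\in T}P_\tau$, where $T$ is a set of pairwise incomparable
faces. The operators that descend to $R/J$, and those that descend to zero,
form the graded spaces
\[
\II(J)=\{\delta\in D(R)\mid\delta(J)\subseteq J\},\qquad
D(R,J)=\{\delta\in D(R)\mid\delta(R)\subseteq J\}.
\]
Thus $\II(J)/D(R,J)$ is the subring of $D(R/J)$ induced from $D(R)$. Fix
$m\in\ZZ^d$. Let $T_{\leq}$ be the set of $\tau\in T$ with $F_\sigma(m)\leq0$
for all $\sigma\supseteq\tau$, and let $T_<\subseteq T_\leq$ be the subset on
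which at least one of these inequalities is strict. The prime ideal of
$-m+\kk\tau$ is
\[
L_\tau=\langle F_\sigma(\theta)+F_\sigma(m)\mid\sigma\supseteq\tau\rangle
\subseteq\kk[\theta].
\]

\begin{thm}
\label{thm:quot}
With an empty intersection read as $\kk[\theta]$,
\[
\II(J)_m=t^mG_m(\theta)\bigcap_{\tau\in T_<}L_\tau
\qquad\text{and}\qquad
D(R,J)_m=t^mG_m(\theta)\bigcap_{\tau\in T_\leq}L_\tau .
\]
\end{thm}

\begin{proof}
Let $\delta=t^mG_m(\theta)q(\theta)$ and $Z_\tau=M\cap(-m+M_\tau)$. The
polynomial $G_m$ has no zero on $Z_\tau$, since $F_\sigma\geq-F_\sigma(m)$
there for all $\sigma$. Hence $\delta(R)\subseteq P_\tau$ if and only if $q$
vanishes on $Z_\tau$. Lemma~\ref{lem:dense} gives the second formula.

By Theorem~\ref{thm:first} applied to $R/J$, the operator $\delta$ preserves
$J$ if and only if it preserves $P_\tau$ for each $\tau\in T$, that is, if and
only if $q$ vanishes on each $Z_\tau\setminus M_\tau$. This set is empty if
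$F_\sigma(m)=0$ for all $\sigma\supseteq\tau$, and equals $Z_\tau$ otherwise.
The first formula follows.
\end{proof}

When $T$ consists of facets, the $L_\tau$ are principal and we recover
\cite[Theorem~4.3]{BCK}. For smaller faces, the products of linear forms used
there must be replaced by the intersections above.

\begin{example}
Take $R=\kk[x,y]$, $J=\langle x,y\rangle$, and $m=(-1,0)$. Both spaces in
Theorem~\ref{thm:quot} equal $x^{-1}\theta_x\langle\theta_x-1,\theta_y\rangle$.
Their quotient is zero, as it must be, since $D(R/J)=\kk$ lies in degree $0$.
In the formula of \cite[Theorem~4.3]{BCK}, the facet with $F_\sigma(m)=0$
contributes an empty product to the numerator, and the quotient comes out
nonzero.
\end{example}

\section{Detecting the Gorenstein property via differential operators}
\label{sec:gor}

Let $M^\circ=\{c\in\ZZ^d\mid F_\sigma(c)\geq1\text{ for all }\sigma\}$, and let
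$\omega_R$ be the ideal spanned by the $t^c$ with $c\in M^\circ$. By theorems
of Hochster, Danilov, and Stanley, $R$ is Cohen--Macaulay with canonical module
$\omega_R$. Consequently, $R$ is Gorenstein if and only if $\omega_R$ is
principal \cite[Section~6.3]{BH98}.

\begin{thm}[{\cite[Theorem~5.1]{BCK}}]
The ring $R$ is Gorenstein if and only if $\omega_RD(R)=D(R,\omega_R)$.
\end{thm}

As in \cite{BCK}, we pass to degree zero and look for a common zero of certain
polynomials. The simplification is to look for it in the polyhedron where all
$F_\sigma\leq1$, which requires no information about the generators of
$\omega_R$.

\begin{proof}
If $\omega_R=gR$, then multiplication by $g$ is an isomorphism of $R$-modules
$R\to\omega_R$. Hence $D(R,\omega_R)=gD(R)=\omega_RD(R)$.

Conversely, assume that the equality holds, and put $F=\prod_\sigma F_\sigma$.
The operator $F(\theta)$ has degree $0$ and maps $R$ into $\omega_R$. So by
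\eqref{eq:G},
\[
F\in(\omega_RD(R))_0=\sum_{c\in M^\circ}t^cD(R)_{-c}
=\langle G_{-c}\mid c\in M^\circ\rangle .
\]
Now $G_{-c}=Fg_c$, where
$g_c=\prod_\sigma\prod_{1\leq j<F_\sigma(c)}(F_\sigma-j)$. Cancelling $F$ shows
that the $g_c$ generate the unit ideal of $\kk[\theta]$.

Choose $p\in\QQ^d$ with $F_\sigma(p)\leq1$ for all $\sigma$, and with as many
equalities as possible. (The origin satisfies the inequalities.) There is some
$c\in M^\circ$ with $g_c(p)\neq0$. By the form of $g_c$, we have
$F_\sigma(c)=1$ whenever $F_\sigma(p)=1$.

Suppose that $F_\sigma(p)<1$ for some $\sigma$, and move along the segment from
$p$ to $c$. The forms equal to $1$ at $p$ remain equal to $1$, and each of the
others reaches $1$ somewhere on the segment. The first point at which one of
them does so is rational and contradicts the choice of $p$. Hence
$F_\sigma(p)=1$, and so $F_\sigma(c)=1$, for every $\sigma$. Thus
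$M^\circ=c+M$ and $\omega_R=t^cR$.
\end{proof}

\end{document}
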